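\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}{Lemma}[section]
\newtheorem{theor}[lem]{Theorem}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cV}{\mathcal V}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ad}{{\rm ad}\,}

\title{The Hidden $S_4$ Symmetry of the Heun and Inozemtsev Hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $BC_N$ elliptic Calogero--Moser (Inozemtsev) Hamiltonian depends on a pair coupling $\lambda>0$ and on external couplings $g\in\R^4$. For $N=1$ it is the Heun operator, whose spectrum Ruijsenaars showed to be invariant under an action of $S_4$ when $g$ obeys six inequalities. We prove this invariance for all $N$ and $\lambda$, for the joint spectrum of the $N$ commuting Hamiltonians, and for all couplings with $g_0,g_1>-1/2$. The joint eigenfunctions form an orthonormal basis that diagonalizes an explicit Hilbert--Schmidt operator. For $N=1$ we also prove the converse: two Heun Hamiltonians with the same periods are isospectral only if their couplings lie in one $S_4$ orbit. For $N>1$ we obtain this outside a discrete set of periods. Finally, we solve Ruijsenaars' problem on the ordering of the singular values in the Heun case.
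\end{abstract}

\section{Introduction}

This paper deals with the spectrum of the Inozemtsev Hamiltonian
\begin{gather}
H(g)\equiv\sum_{j=1}^N\big(-\partial_{x_j}^2+V(g;x_j)\big)+2\lambda(\lambda-1)\sum_{j<k}\big(\wp(x_j-x_k)+\wp(x_j+x_k)\big),\label{H}\\
V(g;x)\equiv\sum_{\nu=0}^3\gamma_\nu\wp(x+\omega_\nu),\qquad \gamma_\nu\equiv g_\nu(g_\nu-1).\nonumber
\end{gather}
Here $N\ge1$ and $\lambda>0$, and the half-periods are
\[
\omega_0=0,\qquad\omega_1=\pi/2r,\qquad\omega_2=i\alpha/2,\qquad\omega_3=-\omega_1-\omega_2,\qquad r,\alpha>0.
\]
We view $H(g)$ as a self-adjoint operator on
\[
\cH\equiv L^2(X,dx),\qquad X\equiv\{\omega_1>x_1>\dots>x_N>0\},
\]
whose eigenfunctions behave as $x_N^{g_0}$, $(\omega_1-x_1)^{g_1}$ and $(x_j-x_{j+1})^\lambda$ at the walls of $X$ (see Section~\ref{s2}). This behavior is square-integrable exactly when $g$ lies in
\[
\tilde\Pi\equiv\{g\in\R^4\mid g_0,g_1>-1/2\}.
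\]

The case $N=1$ is the Heun Hamiltonian, studied by Ruijsenaars in \cite{R3}. To describe his results, put
\[
c_0\equiv g_0+g_3-1,\quad c_1\equiv g_1+g_2-1,\quad c_2\equiv g_1-g_2,\quad c_3\equiv g_0-g_3,\qquad s\equiv\tfrac12\sum_\nu g_\nu .
\]
Let $S_4$ act on $g$ by permuting the $c_\nu$, let $g'$ be the image of $g$ under $c_2\leftrightarrow c_3$, and set
\[
\Pi\equiv\{g\in\tilde\Pi\mid g'\in\tilde\Pi\}.
\]
For $g\in\Pi$ with $s>0$, he showed that the eigenvector ONBs (orthonormal bases) of $H(g)$ and $H(g')$ diagonalize an explicit Hilbert--Schmidt operator:
\begin{equation}\label{svd}
\cI(g)=\sum_{n=0}^\infty\mu_n\,\psi_n(g)\otimes\psi_n(g').
\end{equation}
He deduced that the spectrum of $H(g)$ is $S_4$-invariant when $c_\mu+c_\nu>-2$ for all six pairs $\mu\ne\nu$. He left open whether the $\mu_n$ strictly decrease as the energy increases.

Several related results are known. For $N=1$, Takemura \cite{T2} proved that the Euler transformation of Kazakov and Slavyanov \cite{KS} preserves the trace of the monodromy over a period, and drew isospectrality consequences from this. For $N>1$, the product kernel functions of Ruijsenaars \cite{R1} and of Langmann and Takemura \cite{LT} connect $H(g)$ and $H(g')$ only under the balancing condition $s=\lambda$. A similar condition occurs in the work of Atai and Noumi \cite{AN} on the $E_8$ symmetry of the principal van Diejen operator. In that relativistic setting, Rains \cite{Ra1,Ra2} introduced a kernel that is not a product, together with a formal Fourier transformation acting on algebras of difference operators. The kernel used below is a nonrelativistic counterpart of that idea. We know of no earlier Hilbert space theorem giving the $S_4$ symmetry for general $N$ and $\lambda$.

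Our results and the plan of the paper are as follows. In Section~\ref{s2} we show that for all $g\in\tilde\Pi$ the $N$ commuting Hamiltonians have an ONB of joint eigenfunctions and simple joint spectrum (Theorem~\ref{tONB}). In Section~\ref{s3} we construct $\cI(g)$ from Jack polynomials and prove \eqref{svd} for all $N$, $\lambda$ and $g\in\Pi$, with no balancing condition (Theorem~\ref{tHS}).

Section~\ref{s4} contains the main result, Theorem~\ref{tS4}. If $g,\hat g\in\tilde\Pi$ lie in one $S_4$ orbit, then $H(g)$ and $H(\hat g)$ are unitarily equivalent, together with their commuting families. Theorem~\ref{tmax} shows that for couplings in different orbits the spectra differ, except possibly for a discrete set of $\alpha$.

In Section~\ref{s5} we return to $N=1$. Theorem~\ref{tord} answers the ordering question affirmatively and extends the answer to all of $\Pi$. Theorem~\ref{tconv} shows that there are no exceptional $\alpha$:
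\begin{equation}\label{iff}
\sigma(H(g))=\sigma(H(\hat g))\quad\Longleftrightarrow\quad\hat g\in S_4\,g,\qquad\qquad g,\hat g\in\tilde\Pi,\quad N=1.
\end{equation}
We have not been able to exclude exceptional $\alpha$ for $N>1$. The longer proofs of lemmas are collected in Appendix~\ref{app}.

\section{The joint eigenvector ONB}\label{s2}

Put $e_j\equiv\wp(\omega_j)$, $\varrho\equiv e_1-e_2$ and $t\equiv(e_3-e_2)/\varrho\in(0,1)$. We use the variables $u_j=u(x_j)$, where
\[
u(x)\equiv\frac{\wp(x+\omega_2)-e_2}{e_3-e_2}={\rm sn}^2(\varrho^{1/2}x),\qquad u'^2=4\varrho P(u),\qquad P(u)\equiv u(1-u)(1-tu).
\]
We write $\partial_j=\partial/\partial u_j$ and set
\begin{gather*}
a\equiv g_0+\tfrac12,\qquad a'\equiv g_0'+\tfrac12=\tfrac12(g_0+g_1-g_2+g_3+1),\qquad \ell\equiv(N-1)\lambda,\\
\Phi(g;x)\equiv\prod_ju_j^{g_0/2}(1-u_j)^{g_1/2}(1-tu_j)^{g_3/2}\prod_{j<k}|u_j-u_k|^\lambda,\\
p_1\equiv\sum_ju_j,\qquad \cE_n\equiv\sum_ju_j^n\partial_j,\qquad D_n\equiv\sum_ju_j^n\partial_j^2+2\lambda\sum_{j\ne k}\frac{u_j^n}{u_j-u_k}\partial_j .
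\end{gather*}
The map $g\to g'$ fixes $s$ and interchanges $a$ and $a'$. The three lemmas of this section are proved in the appendix.

\begin{lem}\label{lalg}
We have
\begin{equation}\label{A}
A(g)\equiv(4\varrho)^{-1}\Phi^{-1}H(g)\Phi=L_0-L_-(a)-tL_+(a'),
\end{equation}
where
\begin{gather*}
L_-(a)\equiv D_1+a\cE_0,\qquad L_+(a')\equiv D_3+(s+a'+1)\cE_2+(s+\ell)(a'+\ell)p_1,\\
L_0\equiv(1+t)D_2+[g_0+g_1+1+t(g_0+g_3+1)]\cE_1+{\rm const}.
\end{gather*}
The operator $L_0$, including the constant, is the same for $g$ and $g'$.
\end{lem}

Let $g\in\tilde\Pi$. Define $H_\tr$ by omitting the terms $\nu=2,3$ from \eqref{H} and replacing $\wp(x)$ by $r^2/\sin^2rx$. Define $\Phi_\tr$ by setting $t=0$ in $\Phi$ and replacing $u_j$ by $z_j\equiv\sin^2rx_j$. Let $\cP$ be the space of symmetric polynomials in $z$.

Up to a constant, $\Phi_\tr^{-1}H_\tr\Phi_\tr/4r^2$ is given by \eqref{A} with $t=0$, so it does not raise degrees in $\cP$. The multivariable Jacobi polynomials (see e.g.\ \cite{BF}) yield an ONB of $H_\tr$-eigenvectors in $\Phi_\tr\cP$, with eigenvalues
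\begin{equation}\label{Etr}
r^2\sum_j\big(2\kappa_j+g_0+g_1+2\lambda(N-j)\big)^2,\qquad\kappa_1\ge\dots\ge\kappa_N\ge0,\quad\kappa_j\in\N .
\end{equation}
The potential $v\equiv H(g)-H_\tr$ is bounded. Hence $H(g)$ is essentially self-adjoint on $\Phi_\tr\cP$. Its closure, also written $H(g)$, is bounded below and has compact resolvent. For $N=1$ it is the operator of \cite{R3}, since the core used there contains $\Phi_\tr\cP$.

Both $u$ and $z$ identify the strip $|\Im x|<\alpha/2$, taken modulo $x\to-x$ and $x\to x+2\omega_1$, with a plane domain. For $u$ this domain is $\C\setminus[1/t,\infty)$. On it, $z$ is a univalent function of $u$ fixing $0$ and $1$. Therefore
\begin{equation}\label{ratio}
\Phi_\tr/\Phi\ \text{ is holomorphic and zero-free on }(\C\setminus[1/t,\infty))^N .
\end{equation}

Let $\cC$ be the space of symmetric functions analytic near $[0,1]^N$. With $W\equiv\Phi^2\prod_jP(u_j)^{-1/2}$, the operator $A(g)$ equals $-W^{-1}\sum_j\partial_jWP(u_j)\partial_j$ plus a real polynomial. Since $WP(u_j)$ vanishes at $u_j=0,1$, the differential operator \eqref{H} is symmetric on $\Phi\cC$. This space contains the core $\Phi_\tr\cP$, so it lies in the domain of $H(g)$. We mostly use its subspace $\Phi\cO$, where
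\[
\cO\equiv\{\text{symmetric holomorphic functions on the polydisc }|u_j|<1/t\}.
\]

\begin{lem}\label{lreg}
For $g\in\tilde\Pi$, all eigenvectors of $H(g)$ belong to $\Phi\cO$.
\end{lem}

Analyticity results of this kind were obtained by Komori and Takemura \cite{KT}, who also perturb the trigonometric model. What matters for us is the size of the domain.

We turn to the higher Hamiltonians. Let $\cQ(g)$ be the algebra of differential operators that commute with \eqref{H}, have coefficients elliptic in each $x_j$, and are invariant under permutations and sign changes of the $x_j$. Oshima \cite{O} constructed commuting real operators $Q_1,\dots,Q_N\in\cQ(g)$ whose principal symbols are the elementary symmetric functions of $\xi_1^2,\dots,\xi_N^2$. Their coefficients are polynomials in the couplings, the $\wp$-functions in \eqref{H}, and the derivatives of these (see also \cite[Section 3.1]{T1}).

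The principal symbol of any element of $\cQ(g)$ is periodic in $x$ and constant along the lines $x+\R\xi$. Hence it does not depend on $x$. By induction on the order, $\cQ(g)$ is the polynomial ring $\C[Q_1,\dots,Q_N]$. Averaging $Q_k$ with its formal transpose, we may assume that $Q_k$ is formally symmetric.

Let $\cD$ be the ring of permutation-invariant differential operators in $u$ with rational coefficients. Then $\cA(g)\equiv\Phi^{-1}\cQ(g)\Phi$ is the centralizer of $A(g)$ in $\cD$. We use the same letter for corresponding elements of $\cQ(g)$ and $\cA(g)$. We need two results of Takemura \cite[Theorem 3.3]{T1}, whose variables differ from ours by the shift $x_j\to x_j+\omega_2$:
\begin{itemize}
\item[(T1)] $\cA(g)$ preserves the symmetric polynomials in $u$.
\item[(T2)] If $s+\ell=-M$ with $M\in\N$, then $\cA(g)$ preserves the space $\cV_M$ of symmetric polynomials of degree at most $M$ in each variable.
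\end{itemize}

By (T1), each $Q\in\cA(g)$ has polynomial coefficients when the elementary symmetric functions of $u$ are used as coordinates. Thus $Q$ is a finite sum of homogeneous operators, and it acts continuously on $\cO$. Moreover,
\begin{equation}\label{sym}
\int_X(Qf)\,h\,\Phi^2dx=\int_Xf\,(Qh)\,\Phi^2dx,\qquad f,h\in\cO .
\end{equation}
To see this, it suffices to take $Q=Q_k$ and polynomials $f,h$. For large $g_0,g_1,\lambda$ we can integrate by parts without boundary terms. Both sides are analytic in $g_0,g_1>-1/2$ and $\lambda>0$, so \eqref{sym} holds throughout.

\begin{lem}\label{lzero}
Let $g\in\tilde\Pi$, and let $f\in\cO$ be a nonzero joint eigenfunction of $\cA(g)$. Then $f(0)\ne0$.
\end{lem}

\begin{theor}\label{tONB}
Let $g\in\tilde\Pi$. Then $\cH$ has an ONB of real joint eigenfunctions of $\cQ(g)$,
\[
\psi_n(g)=\Phi(g)f_n(g),\qquad f_n(g)\in\cO,\qquad f_n(g;0)>0,\qquad n\in\N.
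\]
The joint eigenspaces in $\Phi\cO$ are one-dimensional. The operators $Q_k$ are essentially self-adjoint on $\Phi\cO$, and their closures commute.
\end{theor}

\begin{proof}
By Lemma~\ref{lreg}, the eigenspaces of $H(g)$ are the eigenspaces of the differential operator in $\Phi\cO$. They are finite-dimensional, and by \eqref{sym} the $Q_k$ act on them as commuting real symmetric operators. This gives a real joint ONB, and hence the last assertion. By Lemma~\ref{lzero}, evaluation at $0$ is injective on each joint eigenspace, which gives the rest.
\end{proof}

We shall twice use the following estimate. Let $w\ge0$ be a weight on a torus, with $w$ and some negative power of $w$ integrable. Then there are constants $C,K$ such that all trigonometric polynomials $f$ of degree at most $n$ satisfy
\begin{equation}\label{nik}
\|f\|_\infty\le C(n+1)^K\|f\|_{L^2(w)} .
\end{equation}
Indeed, Bernstein's inequality gives $|f|\ge\|f\|_\infty/2$ on a cube with side of order $1/n$. H\"older's inequality bounds the $w$-measure of this cube from below by a power of $1/n$.

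\section{Two operators connecting $H(g)$ and $H(g')$}\label{s3}

Let $C_\kappa$ be the Jack polynomials in $u_1,\dots,u_N$ with parameter $1/\lambda$, normalized by $\sum_{|\kappa|=n}C_\kappa=p_1^n$. Put
\[
B_\kappa\equiv\frac{C_\kappa}{|\kappa|!},\qquad\Omega_\kappa\equiv\frac{C_\kappa}{C_\kappa(1,\dots,1)},\qquad y_i\equiv\kappa_i+\lambda(N-i),\qquad[b]_\kappa\equiv\prod_i\big(b+\lambda(N-i)\big)_{\kappa_i}.
\]
Write $\kappa^{(i)}$ for $\kappa$ with a box added in row $i$, so that $[b]_{\kappa^{(i)}}=(b+y_i)[b]_\kappa$. We use the following standard facts \cite{BF,Ka,Mac}.
\begin{itemize}
\item[(J1)] The $C_\kappa$ have nonnegative coefficients and are orthogonal on $|u_j|=1$ for the weight $\prod_{j<k}|u_j-u_k|^{2\lambda}$. One has $\sum_\kappa[b]_\kappa B_\kappa(u)=\prod_j(1-u_j)^{-b-\ell}$.
\item[(J2)] For each symmetric polynomial $\phi$, some operator in $\cD$ has eigenvalue $\phi(y)$ on every $C_\kappa$. The eigenvalue of $D_2$ is $\sum_iy_i(y_i-1)$ plus a constant.
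\item[(J3)] There are numbers $d_{\kappa i}$ with $p_1B_\kappa=\sum_id_{\kappa i}B_{\kappa^{(i)}}$ and $\cE_0\Omega_\mu=\sum_{\kappa^{(i)}=\mu}d_{\kappa i}\Omega_\kappa$ \cite[(2.13a), (3.4)]{BF}.
\end{itemize}
A direct calculation gives
\[
\tfrac12[D_2,p_1]=\cE_2+\ell p_1,\qquad\tfrac12[D_2,\cE_2+\ell p_1]=D_3+\cE_2+\ell^2p_1,\qquad\tfrac12[\cE_0,D_2]=D_1 .
\]
The $D_2$-eigenvalue increases by $2y_i$ from $\kappa$ to $\kappa^{(i)}$. Hence (J3) yields
\begin{equation}\label{Lpm}
L_+(a')B_\kappa=\sum_i(s+y_i)(a'+y_i)d_{\kappa i}B_{\kappa^{(i)}},\qquad
L_-(a)\Omega_\mu=\sum_{\kappa^{(i)}=\mu}(a+y_i)d_{\kappa i}\Omega_\kappa ,
\end{equation}
where $y_i$ refers to $\kappa$ in both sums.

For the rest of this section $g\in\Pi$, so that $a,a'>0$. We define a multiplier and a kernel by
\[
TC_\kappa\equiv\frac{[a]_\kappa}{[a']_\kappa}C_\kappa,\qquad\cK(u,\tilde u)\equiv\sum_\kappa[s]_\kappa t^{|\kappa|}B_\kappa(u)\Omega_\kappa(\tilde u).
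\]
For $N=1$, $T$ is a version of the Euler transformation of \cite{KS}. The kernel is a hypergeometric series ${}_1\cF_0$ in two sets of variables, symmetric in $u$ and $\tilde u$. By (J1) it is dominated by the expansion of $(1-t\|u\|_\infty\|\tilde u\|_\infty)^{-N(|s|+\ell)}$. It is therefore holomorphic for $t\|u\|_\infty\|\tilde u\|_\infty<1$.

\begin{lem}\label{lint}
The map $T$ extends to a continuous automorphism of $\cO$ that preserves the value at $0$. We have
\[
TA(g)=A(g')T,\qquad A(g)_u\,\cK=A(g')_{\tilde u}\,\cK .
\]
\end{lem}

\begin{proof}
The numbers $([a]_\kappa/[a']_\kappa)^{\pm1}$ grow at most polynomially in $|\kappa|$. By (J1) and \eqref{nik}, so do the norms of $T^{\pm1}$ on homogeneous polynomials, for the supremum norm on the unit torus. Expanding $f\in\cO$ in homogeneous parts gives the first assertion.

From \eqref{Lpm} we read off
\[
TL_+(a')=L_+(a)T,\qquad TL_-(a)=L_-(a')T,\qquad tL_+(a')_u\cK=L_-(a')_{\tilde u}\cK .
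\]
By symmetry, also $L_-(a)_u\cK=tL_+(a)_{\tilde u}\cK$. Since $L_0$ is diagonal in the Jack basis, both identities follow from Lemma~\ref{lalg}.
\end{proof}

The next lemma extends these identities to the higher Hamiltonians. Its proof, given in the appendix, does not need their explicit form.

\begin{lem}\label{lhigh}
There is an algebra isomorphism $Q\mapsto Q'$ from $\cA(g)$ onto $\cA(g')$ that preserves principal symbols and satisfies
\[
TQ=Q'T,\qquad Q_u\cK=Q'_{\tilde u}\cK .
\]
\end{lem}

Now let $\cI(g)$ be the integral operator on $\cH$ with kernel
\[
\Psi(g;x,\tilde x)\equiv\Phi(g;x)\,\cK(u(x),u(\tilde x))\,\Phi(g';\tilde x).
\]
It is Hilbert--Schmidt, and $\cI(g)^*=\cI(g')$. For $N=1$ we have $\cK=(1-tu\tilde u)^{-s}$. Jacobi's identity
\[
\vartheta_4(0)^2\vartheta_4(rx+r\tilde x)\vartheta_4(rx-r\tilde x)=\vartheta_4(rx)^2\vartheta_4(r\tilde x)^2(1-tu\tilde u)
\]
then shows that $\cI(g)$ is a positive multiple of the operator in \cite{R3}. For $s=\lambda$ the Cauchy identity gives $\cK=\prod_{j,k}(1-tu_j\tilde u_k)^{-\lambda}$, which yields the known product kernel.

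\begin{theor}\label{tHS}
Let $g\in\Pi$. The ONBs of Theorem~\ref{tONB} can be labeled so that each $Q\in\cQ(g)$ has the same eigenvalue on $\psi_n(g)$ as $Q'$ has on $\psi_n(g')$. With this labeling, \eqref{svd} holds with real $\mu_n$. All $\mu_n$ are nonzero if $s+j\lambda\notin-\N$ for $0\le j<N$, and all are positive if $s>0$.
\end{theor}

\begin{proof}
By Lemmas~\ref{lint} and~\ref{lhigh}, $T$ maps the joint eigenspaces of $\cA(g)$ bijectively onto those of $\cA(g')$. We choose the labeling so that $f_n(g')=\beta_nTf_n(g)$. Evaluation at $0$ shows that $\beta_n>0$.

The function $\Phi(g)^{-1}\cI(g)\psi_n(g')$ lies in $\cO$. By Lemma~\ref{lhigh} and \eqref{sym}, it solves the same joint eigenvalue equations as $f_n(g)$. It is therefore a multiple of $f_n(g)$, which proves \eqref{svd}.

If no $[s]_\kappa$ vanishes, then $\cI(g)\psi=0$ forces $\psi\perp\Phi(g')\Omega_\kappa$ for all $\kappa$, so $\psi=0$. Finally, apply $T^{-1}$ to $\Phi(g')^{-1}\cI(g')\psi_n(g)=\mu_nf_n(g')$, and pair the result with $f_n(g)$. This gives
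\[
\mu_n\beta_n=\sum_\kappa\frac{[s]_\kappa[a']_\kappa}{[a]_\kappa}\,t^{|\kappa|}B_\kappa(1,\dots,1)\,\big(\Phi(g)\Omega_\kappa,\psi_n(g)\big)^2,
\]
which is positive for $s>0$.
\end{proof}

\section{The $S_4$ symmetry and its maximality}\label{s4}

\begin{theor}\label{tS4}
Let $N\ge1$ and $\lambda>0$, and let $g,\hat g\in\tilde\Pi$ lie in the same $S_4$ orbit. Then there is a unitary $U$ on $\cH$ with
\[
UH(g)U^{-1}=H(\hat g).
\]
Moreover, each $UQ_k(g)U^{-1}$ is the closure of an element of $\cQ(\hat g)$ with the same principal symbol as $Q_k$.
\end{theor}

\begin{proof}
The transpositions $c_1\leftrightarrow c_2$ and $c_0\leftrightarrow c_3$ are the maps $g_2\to1-g_2$ and $g_3\to1-g_3$. They change neither $H(g)$ nor $\cQ(g)$. The map $g\to(g_1,g_0,g_3,g_2)$ is implemented by $x_j\to\omega_1-x_{N+1-j}$, which respects the cores $\Phi_\tr\cP$. These three maps generate a dihedral subgroup $G_0$ of order $8$. It preserves $\tilde\Pi$, and the theorem holds for its elements.

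The group $G_0$ is the stabilizer of one of the three splittings of $\{0,1,2,3\}$ into pairs. Hence $S_4=G_0\cup G_0(23)G_0$. If $\hat g\notin G_0g$, we can thus write $w_1\hat g=(w_2g)'$ with $w_1,w_2\in G_0$. Then $w_2g\in\Pi$, and Theorem~\ref{tHS} supplies the remaining unitary $\psi_n(w_2g)\mapsto\psi_n((w_2g)')$.
\end{proof}

To study the converse we use the coordinates
\[
m_0\equiv g_0+g_1-1,\qquad m_1\equiv g_0-g_1,\qquad m_2\equiv g_2+g_3-1,\qquad m_3\equiv g_3-g_2 .
\]
Then $\tilde\Pi$ is given by $|m_1|<m_0+2$. The group $S_4$ fixes $m_0$ and acts on $(m_1,m_2,m_3)$ by permutations and even numbers of sign changes. Its orbits are therefore separated by $m_0$ and
\[
I_1\equiv m_1^2+m_2^2+m_3^2,\qquad I_2\equiv m_1^2m_2^2+m_1^2m_3^2+m_2^2m_3^2,\qquad I_3\equiv m_1m_2m_3 .
\]
We note that
\begin{equation}\label{gam}
\sum_\nu\gamma_\nu=\tfrac12(m_0^2+I_1)-1,\qquad\gamma_2+\gamma_3=\tfrac12(m_2^2+m_3^2-1),\qquad\gamma_3-\gamma_2=m_2m_3 .
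\end{equation}

\begin{theor}\label{tmax}
Fix $N$, $\lambda$ and $r$, and let $g,\hat g\in\tilde\Pi$ lie in different $S_4$ orbits. Then the set of $\alpha$ for which $H(g)$ and $H(\hat g)$ are unitarily equivalent has no accumulation point in $(0,\infty]$.
\end{theor}

\begin{proof}
Put $q=e^{-r\alpha}$. We have
\begin{equation}\label{four}
\begin{aligned}
\wp(x)&=\frac{r^2}{\sin^2rx}-\frac{r^2}3+8r^2\sum_{n\ge1}\frac{nq^{2n}(1-\cos2nrx)}{1-q^{2n}},\\
\wp(x+\omega_2)&=-\frac{r^2}3+8r^2\sum_{n\ge1}\frac{n(q^{2n}-q^n\cos2nrx)}{1-q^{2n}} .
\end{aligned}
\end{equation}
So $v$ is holomorphic in $|q|<1$ in the supremum norm. By the Dyson series, the trace of $e^{-\tau H(g)}$ is holomorphic in $q$ for each $\tau>0$. If the set in question had an accumulation point, the spectra would thus agree for all $q\in[0,1)$. We show that these spectra determine $m_0,I_1,I_2,I_3$.

By \eqref{Etr}, the lowest eigenvalue at $q=0$ is simple, and the gap above it is $4r^2\beta$ with $\beta\equiv2\ell+m_0+2$. This determines $m_0$. Next, with $\zeta\equiv\sum_j\cos2rx_j$, we have up to a $g$-independent constant
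\[
v=-\tfrac13Nr^2\sum_\nu\gamma_\nu+8r^2m_2m_3\,\zeta\,q+v_2q^2+O(q^3).
\]
Here $v_2\in\cP$ is affine in $\gamma_0$, $\gamma_1$ and $\gamma_2+\gamma_3$. The lowest eigenvalue at $q=0$ therefore determines $I_1$.

From \eqref{A} with $t=0$ we see that $\Phi_\tr(\zeta+Nm_1/\beta)$ is the first excited state of $H_\tr$. Let $\langle\cdot\rangle$ denote expectation in the ground state $\Phi_\tr$. The coefficients of $q$ and $q^2$ in the lowest eigenvalue are then
\[
E^{(1)}=-8Nr^2I_3/\beta,\qquad E^{(2)}=\langle v_2\rangle-16r^2m_2^2m_3^2\big(\langle\zeta^2\rangle-\langle\zeta\rangle^2\big)/\beta .
\]
The first determines $I_3$.

For $f\in\cP$ we have $\langle(D_2+(m_0+2)\cE_1)f\rangle=\langle L_-(a)f\rangle$. Taking $f=C_\kappa$, induction on $|\kappa|$ shows that for fixed $m_0$ all expectations are polynomials in $m_1$. Thus $E^{(2)}$ is a polynomial in $m_1,m_2,m_3$, of degree at most $2$ in $m_2$. By Theorem~\ref{tS4} it is $S_4$-invariant on the cube $|m_i|<m_0+2$, and hence everywhere. So it is a linear combination of $1,I_1,I_2,I_3,I_3^2$. The coefficient of $I_2$ is that of $m_2^2m_3^2$ at $m_1=0$, which is nonzero because $\zeta$ has positive variance. Hence $I_2$ is determined too.
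\end{proof}

\section{The Heun case}\label{s5}

From now on $N=1$. The spectrum of $H(g)$ is then simple, and we label the $\psi_n(g)$ so that $E_0<E_1<\cdots$. We first settle the ordering problem posed at the end of Section~2 of \cite{R3}. The method is the oscillation theory of Gantmacher and Krein \cite{GK}. The zero count that covers negative $s$ is classical, cf.\ \cite{BJ}.

\begin{theor}\label{tord}
Let $g\in\Pi$. If $(s)_n\ne0$, then $\mu_n$ has the sign of $(s)_n$ and $|\mu_n|>|\mu_{n+1}|$. If $(s)_n=0$, then $\mu_n=0$. In particular,
\[
\mu_0>\mu_1>\mu_2>\dots>0\qquad\text{for }s>0 .
\]
\end{theor}

\begin{proof}
Assume $(s)_n\ne0$. We claim that a nontrivial sum $F(u)=\sum_{j=0}^nb_j(1-tu\tilde u_j)^{-s}$, with real $b_j$ and distinct $\tilde u_j\in[0,1]$, has at most $n$ zeros in $[0,1]$. This follows by induction on $n$ from Rolle's theorem and
\[
\frac d{du}\big[(1-tu\tilde u_0)^sF\big]=st(1-tu\tilde u_0)^{s-1}\sum_{j=1}^nb_j(\tilde u_j-\tilde u_0)(1-tu\tilde u_j)^{-s-1}.
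\]
Hence $\det[\cK(u_i,\tilde u_j)]_{i,j=0}^n$ does not vanish for increasing $u_i$ and $\tilde u_j$. Its lowest Taylor term is $\prod_{i\le n}t^i(s)_i/i!$ times two Vandermonde determinants. So it has the sign of $\prod_{i\le n}(s)_i$.

The exterior power $\wedge^{n+1}\cI(g)$ is thus an integral operator on a simplex whose kernel has one strict sign. By the Perron--Frobenius--Jentzsch theorem, its largest singular value is simple, and the corresponding singular vectors have no zeros in the open simplex. By \eqref{svd}, these vectors are determinants $\psi_{i_0}\wedge\dots\wedge\psi_{i_n}$. Each $\psi_{i_k}$ therefore has at most $n$ zeros in $(0,\omega_1)$.

On the other hand, the Wronskian of two eigenfunctions vanishes at both endpoints. Sturm's comparison argument then shows that $\psi_i$ has at least $i$ zeros. So $\{i_0,\dots,i_n\}=\{0,\dots,n\}$, and
\[
|\mu_0\cdots\mu_{n-1}\mu_n|>|\mu_0\cdots\mu_{n-1}\mu_{n+1}| .
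\]
This gives $|\mu_n|>|\mu_{n+1}|$.

By \eqref{A}, the coefficient of $u^j$ in $f_i(u)/f_i(0)$ is a polynomial of degree $j$ in $E_i$, whose leading coefficient has sign $(-1)^j$. Expanding at $u=0$, we see that $\psi_0\wedge\dots\wedge\psi_n$ has the same sign for $g$ and $g'$. Therefore $\mu_0\cdots\mu_n$ has the sign of $\prod_{i\le n}(s)_i$, and the sign of $\mu_n$ follows by induction.

Finally, if $s=-M$ with $M\in\N$, then $\cI(g)$ has rank at most $M+1$. As $\mu_0,\dots,\mu_M\ne0$, the other $\mu_n$ vanish.
\end{proof}

We now prove \eqref{iff}, allowing even a shift of the spectrum. Assume that
\begin{equation}\label{iso}
\sigma(H(g))=\sigma(H(\hat g))+C,\qquad g,\hat g\in\tilde\Pi,\quad C\in\R,
\end{equation}
and put $V\equiv V(g;\cdot)$ and $\hat V\equiv V(\hat g;\cdot)+C$. By \eqref{Etr} and the min-max principle,
\begin{equation}\label{En}
E_n=r^2(2n+m_0+1)^2+O(1),
\end{equation}
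so $m_0=\hat m_0$. The following two lemmas are proved in the appendix. The point of the first is that the spectrum on the real interval also determines integrals over the imaginary period.

\begin{lem}\label{lper}
If \eqref{iso} holds, then $V-\hat V$ and $V^2-\hat V^2$ have vanishing integrals over both periods $2\omega_1$ and $2\omega_2$.
\end{lem}

\begin{lem}\label{ltrace}
If \eqref{iso} holds with $C=0$, $m_0=0$ and $I_1=\hat I_1$, then $I_3=\hat I_3$.
\end{lem}

\begin{theor}\label{tconv}
Let $N=1$ and $r,\alpha>0$. Then \eqref{iso} holds if and only if $C=0$ and $\hat g\in S_4\,g$.
\end{theor}

\begin{proof}
One direction is Theorem~\ref{tS4}. For the other, write $\sim$ for equality modulo derivatives of elliptic functions. By Legendre's relation, no nontrivial combination of $1$ and $\wp$ has both periods zero. Since $V\sim(\sum\gamma_\nu)\wp$, Lemma~\ref{lper} and \eqref{gam} give $C=0$ and $I_1=\hat I_1$.

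Put $\bar e\equiv\frac13\sum e_j^2$, and $\chi_j\equiv\gamma_0\gamma_j+\gamma_k\gamma_l$ for $\{j,k,l\}=\{1,2,3\}$. We have $\wp^2\sim\bar e/2$ and $(\wp(x)-e_j)(\wp(x+\omega_j)-e_j)=3e_j^2-3\bar e/2$. Hence
\[
V^2\sim\frac{\bar e}2\Big(\sum_\nu\gamma_\nu\Big)^2+4\sum_{j=1}^3\chi_j\big(e_j\wp+e_j^2-\bar e\big).
\]
By Lemma~\ref{lper}, the vector $(\chi_j-\hat\chi_j)_j$ is orthogonal to $(e_j)_j$ and $(e_j^2-\bar e)_j$. As the $e_j$ are distinct, these two vectors span the orthocomplement of $(1,1,1)$. So $\chi_j-\hat\chi_j$ does not depend on $j$. Now
\[
2\chi_1-\chi_2-\chi_3=\tfrac18(m_0^2-I_1)^2-\tfrac12I_2,\qquad\chi_3-\chi_2=m_0I_3 .
\]
Thus $I_2=\hat I_2$, and $I_3=\hat I_3$ if $m_0\ne0$. The case $m_0=0$ is covered by Lemma~\ref{ltrace}.
\end{proof}

\appendix
\section{Proofs of Lemmas \ref{lalg}--\ref{lzero}, \ref{lhigh}, \ref{lper} and \ref{ltrace}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lalg}]
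This is the known algebraic form of $H(g)$, cf.\ \cite{T1}, with the terms sorted by degree. We have $\partial_x^2=4\varrho(P\partial_u^2+\frac12P'\partial_u)$ and
\[
\wp(x_j-x_k)+\wp(x_j+x_k)=2\varrho\frac{P(u_j)+P(u_k)}{(u_j-u_k)^2}-2\varrho t(u_j+u_k)-4e_2 .
\]
The function $\phi={\rm sn}^{g_0}{\rm cn}^{g_1}{\rm dn}^{g_3}$ of $\varrho^{1/2}x$ satisfies
\[
(-\phi''+V\phi)/\phi=\varrho\big[(g_0+g_1)^2+t(g_0+g_3)^2-4sa'tu\big]+e_2\sum_\nu\gamma_\nu .
\]
Put $R(u)\equiv a-[g_0+g_1+1+t(g_0+g_3+1)]u+t(s+a'+1)u^2$. The terms of $A(g)$ that contain derivatives are
\[
-\sum_j\Big(P(u_j)\partial_j^2+R(u_j)\partial_j+\sum_{k\ne j}\frac{2\lambda P(u_j)}{u_j-u_k}\partial_j\Big).
\]
Apart from the one-body terms just computed and a $g$-independent constant, the zeroth-order term is
\[
-\lambda\sum_{j<k}R[u_j,u_k]-2\lambda^2\sum_{j<k<l}P[u_j,u_k,u_l]-t\ell(\lambda-1)p_1,
\]
where brackets denote divided differences. The total coefficient of $-tp_1$ is
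\[
sa'+\ell(s+a'+1)+\ell(N-2)\lambda+\ell(\lambda-1)=(s+\ell)(a'+\ell).
\]
The constant term depends on $g$ only through $g_0+g_1$, $g_0+g_3$ and $\sum\gamma_\nu$. All three are fixed by $g\to g'$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lreg}]
We use a Combes--Thomas argument in the degree. Let $\cP_n\subset\cP$ consist of the polynomials of degree at most $n$. Let $\pi_n$ be the orthogonal projection on $\Phi_\tr\cP_n\ominus\Phi_\tr\cP_{n-1}$. It commutes with $H_\tr$.

The potential $v$ is holomorphic for $|\Im x_j|<\alpha/2$. Grouping its Fourier modes $e^{2irk\cdot x}$ according to $m=\sum|k_j|$, we get $v=\sum_mv^{(m)}$ with real $v^{(m)}\in\cP_m$. Here $\|v^{(m)}\|_\infty=O(e^{-\epsilon m})$ for every $\epsilon<r\alpha$, and $\pi_nv^{(m)}\pi_{n'}=0$ for $|n-n'|>m$.

Fix $\epsilon\in(0,r\alpha)$ and let $G_L\equiv\sum_ne^{\epsilon\min(n,L)}\pi_n$. Then
\[
\|G_LvG_L^{-1}\|\le\sum_m(2m+1)e^{\epsilon m}\|v^{(m)}\|_\infty<K,
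\]
with $K$ independent of $L$. If $H(g)\psi=E\psi$, it follows that $\|(H_\tr-E)G_L\psi\|\le K\|G_L\psi\|$. Choose $n_0$ so that $H_\tr-E\ge2K$ on the range of $\pi_>\equiv\sum_{n>n_0}\pi_n$. Then $\|\pi_>G_L\psi\|\le e^{\epsilon n_0}\|\psi\|$ for all $L$. Hence $\|\pi_n\psi\|=O(e^{-\epsilon n})$.

By \eqref{nik}, the Fourier coefficients of $\Phi_\tr^{-1}\pi_n\psi\in\cP_n$ obey the same bound, up to a power of $n$. So $\psi/\Phi_\tr=\sum_n\Phi_\tr^{-1}\pi_n\psi$ converges locally uniformly for $2r|\Im x_j|<\epsilon$. Letting $\epsilon\uparrow r\alpha$ and using \eqref{ratio}, we find that $\psi/\Phi$ is symmetric and holomorphic on $(\C\setminus[1/t,\infty))^N$. This set contains the polydisc.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lzero}]
We use the $\mathfrak{sl}_2$ structure of the rational system, as in Heckman \cite{He}. By \eqref{sym} the $Q_k$-eigenvalues are real, so we may take $f$ real. Suppose its lowest homogeneous part $h$ has degree $k\ge1$.

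Choose $Q\in\cA(g)$ of order $2k$ with principal symbol $h(P(u_1)\eta_1^2,\dots,P(u_N)\eta_N^2)$, where $\eta_j$ stands for $\partial_j$. The lowest homogeneous part of this symbol is $h(u_1\eta_1^2,\dots,u_N\eta_N^2)$, of degree $-k$. So the lowest homogeneous part $Q^0$ of $Q$ has some degree $-m\le-k$. Writing $L=L_-(a)$ and taking lowest parts in $[Q,A(g)]=0$ and in the eigenvalue equations, we get
\[
[L,Q^0]=0,\qquad Lh=0,\qquad Q^0h=0 .
\]

The operators $p_1$, $L$ and $[L,p_1]=2\cE_1+N(a+\ell)$ span a copy of $\mathfrak{sl}_2$. Under the adjoint action, $Q^0$ is a lowest weight vector of weight $-2m$. It has order at most $2k$, so it is killed by $(\ad p_1)^{2k+1}$. It therefore generates an irreducible module of dimension $2m+1\le2k+1$. Hence $m=k$ and $(\ad p_1)^{2k}Q^0=(2k)!\,h$. It follows that $Q^0$ is a nonzero multiple of $(\ad L)^{2k}h$. Applying this operator to $h$ gives $L^{2k}(h^2)=0$.

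Let $w\equiv e^{-p_1}\prod_ju_j^{a-1}\prod_{i<j}|u_i-u_j|^{2\lambda}$ on $(0,\infty)^N$. Since $L-\cE_1=w^{-1}\sum_j\partial_ju_jw\,\partial_j$, we have $\int(LF)w=n\int Fw$ for symmetric homogeneous polynomials $F$ of degree $n$. Thus $(2k)!\int h^2w=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lhigh}]
We prove each identity on infinitely many parallel hyperplanes and extend it by rationality in $g$. Note that an element of $\cD$ is determined by its action on symmetric polynomials, and that $\cD$ has no zero divisors.

First let $a-a'=n\in\N$. Then $[a]_\kappa/[a']_\kappa$ is a constant multiple of $\prod_i(a'+y_i)_n$, so $T\in\cD$ by (J2). The ratio
\[
W(g')/W(g)=\prod_j\big((1-u_j)(1-tu_j)/u_j\big)^n
\]
is rational. Hence the formal adjoint $T^\dagger$ with respect to these two weights also lies in $\cD$, and $T^\dagger A(g')=A(g)T^\dagger$.

Let $Q\in\cA(g)$. Then $R_m\equiv TQ^mT^\dagger\in\cA(g')$ for all $m\in\N$. Also $T^\dagger T\in\cA(g)$, so it commutes with $Q$. This gives
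\[
R_1^m=R_mR_0^{m-1},\qquad m\ge1 .
\]
Unique factorization in the polynomial ring $\cA(g')$ now implies $R_1=Q'R_0$ for some $Q'\in\cA(g')$. Canceling $T^\dagger$, we obtain $TQ=Q'T$. In particular, $Q$ and $Q'$ have the same principal symbol.

For general $g\in\Pi$, let $Y\equiv TQ_k(g)T^{-1}-Q_k(g')$, and let $Y_1,\dots,Y_d$ be the monomials in the $Q_j(g')$ of order less than $2k$. In the Jack basis, all of these operators have matrix entries that are rational in $g$ and regular on $\Pi$. Their linear dependence is expressed by the vanishing of minors, and we have proved it for $a-a'\in\N$. So it holds on all of $\Pi$. Since $Y_1,\dots,Y_d$ are independent for every $g$, the operator $Y$ lies in their span. Thus $Q\mapsto Q'\equiv TQT^{-1}$ is an isomorphism that preserves principal symbols.

It remains to prove the kernel identity. With $\cF\equiv T_{\tilde u}^{-1}\cK$, it is equivalent to
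\begin{equation}\label{QF}
Q_u\cF=Q_{\tilde u}\cF,\qquad Q=Q_1(g),\dots,Q_N(g).
\end{equation}
By Lemma~\ref{lint}, this relation holds for $Q=A(g)$. Suppose $s+\ell=-M$ with $M\in\N$. Then $[s]_\kappa=0$ for $\kappa_1>M$, so $\cF\in\cV_M\otimes\cV_M$. If $A(g)$ has simple spectrum on $\cV_M$, then by (T2) each $Q$ acts on $\cV_M$ as a polynomial in $A(g)$, and \eqref{QF} follows.

The discriminant of $A(g)$ on $\cV_M$ is a polynomial in the free parameters $t,\lambda,a,a'$ and $b\equiv g_0+g_1+1$. We show that it is not identically zero. Take $\lambda=0$ and $a=a'=1$. The eigenvalues are then the sums of $N$ eigenvalues $\epsilon_n$, $0\le n\le M$, of the one-variable operator. This operator is tridiagonal on $1,u,\dots,u^M$, so for $b>0$ we get
\[
\epsilon_n=n(n-1+b)+t\big(\rho_{n-1}-\rho_n+\text{a polynomial in }b\big)+O(t^2),\qquad\rho_n\equiv\frac{(n+1)^3(n-M)}{2n+b}.
\]
The difference of two distinct sums is $\sum_nk_n\epsilon_n$, where the integers $k_n$ add up to zero and do not all vanish. Then $k_n\ne k_{n+1}$ for some $n<M$, and the coefficient of $t$ has a pole at $b=-2n$. So the spectrum is simple for generic $b$ and small $t\ne0$.

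By continuity in $\alpha$, $\lambda$ and $g$, \eqref{QF} now holds whenever $g\in\Pi$ and $s+\ell\in-\N$. For fixed $\alpha$ and $\lambda$, the Taylor coefficients of both sides are rational in $g$. Hence \eqref{QF} holds on $\Pi$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lper}]
For $j=1,2,3$, let $\Delta_j(E)$ be the Hill discriminant of $-\psi''+V\psi=E\psi$ over the period $2\omega_j$, taken along a straight line that avoids the half-periods. It is entire of order at most $1/2$. Hats refer to $\hat V$.

Define $\phi_1\equiv V$ and $\phi_{n+1}\equiv-\phi_n'-\sum_{i=1}^{n-1}\phi_i\phi_{n-i}$, and introduce the formal series
\[
\Theta_j(k)\equiv2i\omega_jk+\sum_{n\ \rm odd}(2ik)^{-n}\int_{x_*}^{x_*+2\omega_j}\phi_n\,dx .
\]
For odd $n$ the $\phi_n$ are even about every half-period, so they have no residues. Hence $\Theta_1+\Theta_2+\Theta_3=0$. The standard asymptotics \cite[Section 1.4]{Mar} say that, with $\Theta_j$ truncated at any order $M$,
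\begin{equation}\label{wkb}
\Delta_j(k^2)=2\cosh\Theta_j(k)+O\big(|k|^{-M}e^{|\Re\,2i\omega_jk|}\big),\qquad|k|\to\infty .
\end{equation}
Since $\phi_3=V''-V^2$, it suffices to prove $\Theta_1=\hat\Theta_1$ and $\Theta_2=\hat\Theta_2$.

\emph{Step 1: $\Theta_1=\hat\Theta_1$.} Continued just above the real axis, $\psi_n=\Phi f_n$ is a Floquet solution with multiplier $e^{-i\pi(g_0+g_1)}$. Thus $\Delta_1(E_n)=2\cos\pi(m_0+1)$. Combining this with \eqref{En} and \eqref{wkb}, we get
\[
\Theta_1(E_n^{1/2})=i\pi(2n+m_0+1)+O(n^{-M/2}).
\]
The same holds for $\hat\Theta_1$. As $M$ is arbitrary, the two series coincide.

\emph{Step 2: $\Delta_1=\hat\Delta_1$.} On the line $x_*+\R$, the solution with initial data $(1,ik)$ is
\[
e^{ikx}+\int_{-x}^x\Gamma\big(\tfrac{x+y}2,\tfrac{x-y}2\big)e^{iky}dy,
\]
where by \cite[Section 1.2]{Mar}
\[
\Gamma(\xi,\eta)=\frac12\int_0^\xi V(x_*+\xi')d\xi'+\int_0^\xi\!\!\int_0^\eta V(x_*+\xi'+\eta')\Gamma(\xi',\eta')\,d\eta'd\xi' .
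\]
The iteration for $\Gamma$ converges for $\xi,\eta$ in a complex strip, so $\Gamma$ is analytic. Forming the discriminant and integrating by parts once, we obtain
\[
\Delta_1(k^2)-\hat\Delta_1(k^2)=\int_{-2\omega_1}^{2\omega_1}G(y)e^{iky}dy,
\]
with $G$ analytic on the closed interval. By Step 1 the left side is $O(k^{-\infty})$ for real $k$. So $G$ and all its derivatives vanish at the endpoints, and $G=0$.

\emph{Step 3: a cubic relation.} In the variable $u$ the equation has four regular singular points. Each local monodromy has determinant $-1$ and a trace independent of $E$. The map $u$ is injective on the triangle with vertices $0,\omega_1,\omega_1+\omega_2$. Let $M_1,M_2,M_3$ be the monodromies around the images of the vertices, based at an interior point. A line close and parallel to a side is mapped to a loop around the image of that side. So the three traces of the products $M_iM_j$, $i<j$, are the $\Delta_j$. Fricke's trace identity \cite{Go} for $iM_1,iM_2,iM_3\in SL_2(\C)$ therefore gives
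\begin{equation}\label{fr}
\Delta_1\Delta_2\Delta_3=\Delta_1^2+\Delta_2^2+\Delta_3^2-4+\theta_1\Delta_1+\theta_2\Delta_2+\theta_3\Delta_3+\theta_0 ,
\end{equation}
with constants $\theta_\nu$ independent of $E$. In terms of $w\equiv\Delta_3/\Delta_2$ this reads
\begin{equation}\label{fr2}
\Delta_1-w-\frac1w=\frac{\theta_3+\theta_2/w}{\Delta_2}+\frac{\Delta_1^2-4+\theta_1\Delta_1+\theta_0}{w\Delta_2^2}.
\end{equation}

\emph{Step 4: $\Theta_2=\hat\Theta_2$ unless all $\theta_\nu$ and $\hat\theta_\nu$ vanish.} Let $\Re k\to\infty$ with $|\Im k|\le1$. By \eqref{wkb}, the functions $\Delta_2$ and $w$ have the asymptotic expansions $e^{-\Theta_2}=e^{\alpha k}(1+O(1/k))$ and $e^{-\Theta_1}$. In particular $\hat w/w=1+O(k^{-\infty})$. By Rouch\'e's theorem there are points $k_n=nr+O(1/n)$ at which $w\hat w=1$. At these points $w$, $\hat w$ and $\Delta_1/2$ all equal $(-1)^n+O(n^{-\infty})$.

By Step 2, the left side of \eqref{fr2} at $k_n$ is \emph{exactly} the same for $V$ and $\hat V$. Let $\rho_n\to1$ be the value of $\Delta_2/\hat\Delta_2$ at $k_n$. Equating the right sides gives
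\[
\theta_3+(-1)^n\theta_2=\rho_n\big(\hat\theta_3+(-1)^n\hat\theta_2\big)+O(n^{-\infty}).
\]
So $\theta_2=\hat\theta_2$ and $\theta_3=\hat\theta_3$. If these are not both zero, then $\rho_n=1+O(n^{-\infty})$ along the even or the odd integers, which forces $\Theta_2=\hat\Theta_2$. If both are zero, we get instead
\[
\theta_0+2(-1)^n\theta_1=\rho_n^2\big(\hat\theta_0+2(-1)^n\hat\theta_1\big)+O(n^{-\infty}),
\]
and the same conclusion follows unless $\theta_0,\theta_1,\hat\theta_0,\hat\theta_1$ vanish too.

\emph{Step 5: the remaining case.} Now \eqref{fr} becomes $(2\Delta_3-\Delta_1\Delta_2)^2=(\Delta_1^2-4)(\Delta_2^2-4)$, and likewise with hats. Put
\[
S\equiv\pm(2\Delta_3-\Delta_1\Delta_2)(2\hat\Delta_3-\Delta_1\hat\Delta_2)/(\Delta_1^2-4).
\]
Then $S^2=(\Delta_2^2-4)(\hat\Delta_2^2-4)$, so $S$ is entire of order at most $1/2$. As $E\to\infty$ in $\Re E\ge0$, we have $\Delta_2\to\infty$ and $\Delta_2/\hat\Delta_2\to1$. We choose the sign so that $S/\Delta_2\hat\Delta_2\to1$ there. In this half-plane,
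\[
\Delta_2\hat\Delta_2-S=\frac{4\Delta_2^2+4\hat\Delta_2^2-16}{\Delta_2\hat\Delta_2+S}\to4 .
\]
By the Phragm\'en--Lindel\"of theorem, the left side is identically $4$. Thus $(\Delta_2\hat\Delta_2-4)^2=S^2$, which simplifies to $(\Delta_2-\hat\Delta_2)^2=0$. Hence $\Theta_2=\hat\Theta_2$ in this case as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{ltrace}]
We derive a trace formula of Gelfand--Levitan type. Since $m_0=0$, we have $g_0=\frac12+l$ and $g_1=\frac12-l$, where $l\equiv m_1/2\in(-1,1)$. Write $V=V_\tr+v$, and let $\bar v$ be the mean of $v$. By \eqref{four}, $\bar v$ is a $g$-independent multiple of $\sum\gamma_\nu$, so it is the same for $g$ and $\hat g$.

Let $p>0$ be large. For a bounded function $b$, let $\mathcal W[b]$ be the Wronskian of the two solutions of $\psi''=(V_\tr+b+p^2)\psi$ that behave as $x^{g_0}(1+O(x^2))$ at $0$ and as $(\omega_1-x)^{g_1}(1+O((\omega_1-x)^2))$ at $\omega_1$. All solutions are square-integrable because $|l|<1$. So the Jost--Pais formula for semi-separable kernels \cite{GM} applies:
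\[
\mathcal W[b]=\mathcal W[0]\det\big(1+b(H_\tr+p^2)^{-1}\big).
\]
The resolvents have trace norm $O(1/p)$. Consequently
\begin{equation}\label{prod}
\frac{\mathcal W[v]}{\mathcal W[\bar v]}=\prod_{n=0}^\infty\frac{E_n+p^2}{r^2(2n+1)^2+\bar v+p^2},
\end{equation}
and $\mathcal W[v+b]/\mathcal W[v]=1+O(p^{-3})$ whenever $\|b\|_\infty=O(p^{-2})$.

Now put $Y(x)\equiv x+\frac12p^{-2}\int_0^x(v-\bar v)$. This is a diffeomorphism of $[0,\omega_1]$, and $Y(x)-x$ is odd about both endpoints. Hence $Y'^2V_\tr(Y)-V_\tr=O(p^{-2})$ uniformly. The Liouville transformation $\psi\mapsto Y'^{-1/2}\psi(Y)$ therefore maps solutions for $\bar v$ to solutions for $v+b$, with $\|b\|_\infty=O(p^{-2})$. It preserves Wronskians and multiplies the two normalizations by $Y'(0)^l$ and $Y'(\omega_1)^{-l}$. Thus \eqref{prod} equals
\[
\big(Y'(\omega_1)/Y'(0)\big)^l+O(p^{-3})=1-\frac{l\,(v(0)-v(\omega_1))}{2p^2}+O(p^{-3}).
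\]
Since $\gamma_0=\gamma_1$, we have $v(0)-v(\omega_1)=(\gamma_3-\gamma_2)(e_3-e_2)$. By \eqref{gam}, the coefficient of $p^{-2}$ is $-(e_3-e_2)I_3/4$. The product \eqref{prod} is the same for $g$ and $\hat g$, so $I_3=\hat I_3$.
\end{proof}

\end{document}
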